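\documentclass[10pt]{article}
\usepackage[a4paper,margin=.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}

\title{Multiplicative preprojective algebras of wild quivers\\ and closed geodesics}
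\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q$ be a connected quiver that is neither Dynkin nor extended Dynkin. We compute the Hochschild and cyclic homology of the multiplicative preprojective algebra of $Q$, over any commutative ring and for any parameter $q$. The quiver determines a closed hyperbolic orbifold surface. The Hochschild homology is a free module, with a basis consisting of finitely many classes read off from the graph and, in each of the degrees $0$ and $1$, one class for every oriented closed geodesic.

It follows that, over the integers and at $q=1$, the zeroth Hochschild homology is torsion-free for every quiver. For the additive preprojective algebra of a wild quiver it has $p$-torsion for every prime $p$. We also obtain the symplectic cohomology, with its Batalin--Vilkovisky operator, of the plumbing of copies of $T^*S^2$ along any wild graph.
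\end{abstract}

\section{Introduction}

Let $Q$ be a finite connected quiver, $R$ a commutative ring, and $q\in(R^\times)^{Q_0}$. The multiplicative preprojective algebra $\Lambda^q_R(Q)$ was introduced by Crawley-Boevey and Shaw in their work on the Deligne--Simpson problem \cite{CBS06}. Its moduli spaces of modules are the multiplicative quiver varieties. Its dg version $\cG^q_R(Q)$ describes the wrapped Fukaya category of the plumbing $X_Q$ of copies of $T^*S^2$ along $Q$ \cite{EL17,EL19}. Hochschild homology enters both subjects. In degree zero it supplies the trace functions on the moduli spaces and, by Calabi--Yau duality, the deformations of the algebra. Taken in all degrees, it computes the symplectic cohomology of $X_Q$.

For the additive preprojective algebra $\Pi_R(Q)$ these groups are understood. In the non-Dynkin case they were determined by Crawley-Boevey, Etingof and Ginzburg in characteristic zero \cite{CBEG07}, and by Schedler over the integers \cite{S16}. Call $Q$ \emph{wild} if it is neither Dynkin nor extended Dynkin. For wild $Q$, Schedler found $p$-torsion in $\HH_0(\Pi_\ZZ(Q))$ for every prime $p$.

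Much less is known on the multiplicative side. For Dynkin $Q$, Kaplan proved that $\HH_0(\Lambda^1_R(Q))=RQ_0$, and used the absence of torsion to distinguish $\Lambda$ from $\Pi$ at bad primes \cite{K21}. Symplectic cohomology in Dynkin type was computed, with restrictions on the characteristic, in \cite{EL17,LU21}. For extended Dynkin $Q$, the algebra $\Lambda^1(Q)$ is a noncommutative resolution of an explicit surface \cite{KS23,L26}. In the wild case neither a finite-dimensional algebra nor a commutative surface is available, and the grading by path length used in \cite{CBEG07,S16} is lost. Kaplan and Schedler raise the problem of computing $\HH_0$ in the introduction of \cite{KS23}. We answer the full question:
\begin{itemize}
\item[] \textbf{What is the Hochschild homology of $\Lambda^q_R(Q)$ when $Q$ is wild?}
\end{itemize}

\begin{defn}\label{def:orbifold}
An \emph{arm} of $Q$ is a path in the underlying graph that starts at a vertex of valence at least three (its \emph{root}), passes only through vertices of valence two, and ends at a vertex of valence one. Its \emph{order} is its number of vertices, the root included. The \emph{core} of $Q$ is obtained by deleting the arms and keeping their roots. Let $O_Q$ be the closed oriented surface of genus $b_1(Q)$ with one cone point of order $p$ for each arm of order $p$, and let $\Gamma_Q$ be its orbifold fundamental group.
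\end{defn}

The Euler characteristic $2-2b_1(Q)-\sum(1-1/p)$ of $O_Q$ is negative exactly when $Q$ is wild. For example, the $E_{10}$ diagram gives the $(2,3,7)$ triangle group, and a vertex with $g\geq2$ loops gives a surface of genus $g$. For wild $Q$, the conjugacy classes of infinite order in $\Gamma_Q$ correspond to the oriented closed geodesics of $O_Q$. Each is uniquely a power $\gamma^m$, with $m\geq1$ and $\gamma$ in the set $\cP_Q$ of primitive classes.

The group $\Gamma_Q$ is presented by symbols that also name elements of $\Lambda^q_R(Q)$, see \eqref{eq:groupoid}. So a word representing $\gamma$ can be read in the algebra. We write $y\,dx$ for the Hochschild chain $y\otimes x$, and $x_a=e_{s(a)}+aa^*$ for an arrow $a$ of $Q$.

\begin{thm}\label{thm:main}
Let $Q$ be wild, let $R$ and $q$ be arbitrary, and put $\Lambda=\Lambda^q_R(Q)$. The projection $\cG^q_R(Q)\to\Lambda$ is a quasi-isomorphism, and the classes $\gamma\in\cP_Q$ can be represented by words $b_\gamma$ so that the following hold.
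\begin{itemize}
\item[(1)] $\HH_0(\Lambda)$ is a free $R$-module with basis
\[ e_i\quad(i\in Q_0),\qquad b_\gamma^m\quad(\gamma\in\cP_Q,\ m\geq1). \]
\item[(2)] $\HH_1(\Lambda)$ is a free $R$-module with basis
\[ x_a^{-1}dx_a\quad(a\in Q_1\text{ outside a fixed spanning tree}),\qquad b_\gamma^{m-1}db_\gamma\quad(\gamma\in\cP_Q,\ m\geq1). \]
\item[(3)] $\HH_2(\Lambda)\cong R$, and $\HH_j(\Lambda)=0$ for $j\geq3$.
\item[(4)] Connes' operator $\sB$ sends $b_\gamma^m$ to $m\,b_\gamma^{m-1}db_\gamma$. It vanishes on the $e_i$ and in positive degrees.
\end{itemize}
\end{thm}

The words $b_\gamma$ are shortest representatives, in a sense made explicit in Section~\ref{sec:HH}. They do not depend on $R$ or $q$. The first consequence is that the absence of torsion found by Kaplan is a general phenomenon.

\begin{cor}\label{cor:torsion}
$\HH_0(\Lambda^1_\ZZ(Q))$ is torsion-free for every quiver $Q$.
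\end{cor}

\begin{cor}\label{cor:SH}
Let $Q$ be wild and $k$ a field. Then $\SH^*(X_Q;k)$ is the direct sum of a copy of $H^*(X_Q;k)$ and, for each $\gamma\in\cP_Q$ and $m\geq1$, a line in degree $2$ and a line in degree $1$. The Batalin--Vilkovisky operator is multiplication by $m$ from the first line to the second, and is zero elsewhere. In particular $X_Q$ has no dilation or quasi-dilation over any field.
\end{cor}

The answer in Theorem~\ref{thm:main} has the shape of Burghelea's formula for a group algebra \cite{B85}. However, $\Lambda$ is not graded by $\Gamma_Q$, and its Hochschild complex does not visibly split over conjugacy classes. We replace the splitting by filtrations. Cutting $Q$ along its core arrows leaves star-shaped pieces, and each piece contains a Hecke algebra of a polygonal Fuchsian group. We compute the Hochschild homology of this Hecke algebra from a tiling of the hyperbolic plane, filtered by the number of walls between a chamber and its translate. The pieces are then reassembled using normal forms in amalgams.

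Several ingredients have earlier sources. The relation between star-shaped quivers and these Hecke algebras is in the appendix by Crawley-Boevey and Shaw to \cite{EOR07}. The basis in Proposition~\ref{prop:basis} is due to Etingof and Rains over $\mathbb C$ \cite{ER05}. The use of a gradient flow to shorten elements in a conjugacy class comes from He and Nie \cite{HN12,HN14}. See \cite{HS26} for the related cocenter problem for Iwahori--Hecke algebras of Kac--Moody groups. Section~\ref{sec:gluing} adapts the classical theory of amalgams \cite{C59,D77}, and Land and Tamme give a general treatment of such correction terms for pushouts \cite{LT23}. Finally, the quasi-isomorphism in Theorem~\ref{thm:main}, which we need as a step, is the wild case of \cite[Conjecture 1.3]{KS23}. That conjecture is proved in \cite{KS23} for quivers containing a cycle and in \cite{L26} for extended Dynkin quivers.

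\bigskip
\noindent\textbf{Open questions}

We leave the following open.
\begin{itemize}
\item[(1)] What are the structure constants of the necklace bracket on $\HH_0(\Lambda)$ in the basis above?
\item[(2)] Do the traces of finite-dimensional modules separate $\HH_0(\Lambda^1_{\mathbb C}(Q))$?
\end{itemize}

\bigskip
\noindent\textbf{Extended Dynkin case}

Wildness is used through the fact that elements of infinite order in $\Gamma_Q$ have cyclic centralizers. For extended Dynkin quivers the centralizers have rank two, and Theorem~\ref{thm:main} is false: at $q=1$ the center, and hence $\HH_2$, is infinite-dimensional. We treat these quivers only in Corollary~\ref{cor:torsion}.

\bigskip
\noindent\textbf{Literature independence}

The proof of Theorem~\ref{thm:main} uses only standard facts about dg categories, Coxeter groups \cite{D08}, Fuchsian groups and graphs of groups. Earlier results on preprojective algebras and Floer theory are needed only for the applications.

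\bigskip
\noindent\textbf{Organization of the paper}

Section~\ref{sec:background} sets up notation and treats a single arrow and a single arm. Section~\ref{sec:gluing} describes the Hochschild homology of a pushout. Section~\ref{sec:polygon} studies the Hecke algebras and their tilings. Theorem~\ref{thm:main} is proved in Section~\ref{sec:HH}. Section~\ref{sec:applications} contains the two corollaries and the computation of cyclic homology.

\section{Background}\label{sec:background}

By an \emph{algebra} we mean an $R$-linear category with finitely many objects. Composition is written from left to right. Equivalent categories have the same Hochschild homology, so we may duplicate objects. Dg algebras lie in non-negative homological degrees, and are called \emph{discrete} if their homology is concentrated in degree zero.

For $A$ flat over $R$, let $\CH(A,M)$ be the Hochschild complex of a bimodule $M$, with homology $H_*(A,M)$, and put $\CH(A)=\CH(A,A)$. The chain $y\,dx$ has boundary $yx-xy$. Modulo boundaries we have the Leibniz rule
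\[ y\,d(xx')=x'y\,dx+yx\,dx'. \]

Homotopy pushouts of dg categories are computed by semi-free replacements. They commute with base change, and their $H_0$ is the ordinary pushout. We use three further standard facts.
\begin{itemize}
\item[(F1)] If $D$ is the homotopy pushout of $A\leftarrow S\to B$ and $M$ is a $D$-bimodule, then $\CH(D,M)$ is the cone of
\[ \CH(S,M)\to\CH(A,M)\oplus\CH(B,M). \]
Indeed, for a semi-free category this complex has a model with one term for each object and one for each generator.
\item[(F2)] A dg algebra $\mathbf D$ with $H_0(\mathbf D)=D$ is discrete if and only if $H_j(D\otimes^L_{\mathbf D}D)=0$ for all $j\geq2$. Indeed, the first non-zero $H_n(\mathbf D)$ with $n\geq1$ appears there in degree $n+1$.
\item[(F3)] Suppose a complex has an exhaustive increasing filtration indexed by $\mathbb N$, and the leading terms of some cycles form a basis of the homology of the associated graded complex. Then these cycles form a basis of the homology.
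\end{itemize}

We call the arrows $h$ of the double quiver $\overline Q$ \emph{half-edges}, and regard $h$ as attached to its source $s(h)$. Let $L$ be the path algebra $R\overline Q$ with all $1+hh^*$ inverted. For $a\in Q_1$ put
\[ x_a=e_{s(a)}+aa^*,\qquad x_{a^*}=(e_{t(a)}+a^*a)^{-1}. \]
Fix an order on the half-edges at each vertex.

\begin{defn}[\cite{CBS06,KS23}]
The \emph{multiplicative Ginzburg dg algebra} $\cG^q_R(Q)$ is obtained from $L$ by freely adjoining at each vertex $i$ a loop $z_i$ of degree one, with differential $\prod_{s(h)=i}x_h-q_ie_i$. The \emph{multiplicative preprojective algebra} $\Lambda^q_R(Q)$ is its zeroth homology.
\end{defn}

For wild $Q$, the orbifold $O_Q$ is glued from spheres with holes and cone points, one sphere for each core vertex. Its fundamental groupoid, based at the core vertices, has generators $x_h$ for the half-edges at core vertices and $a,a^*$ for the core arrows. The relations are
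\begin{equation}\label{eq:groupoid}
\prod_{s(h)=i}x_h=1,\qquad a^*=a^{-1},\qquad x_aa=ax_{a^*}^{-1},\qquad x_h^p=1\ \text{ if $h$ begins an arm of order $p$.}
\end{equation}
Thus $\Gamma_Q$ is the fundamental group of a graph of groups on the core, with vertex groups $\Gamma_i$ and infinite cyclic edge groups.

The algebra has a parallel decomposition. Let $P_a$ be the algebra $L$ of the single arrow $a$, with its two ends regarded as distinct objects. Put
\[ Z_h=R[x_h^{\pm1}],\qquad V_i=R\langle x_h^{\pm1}:s(h)=i\rangle\Big/\Big(\prod x_h-q_i\Big). \]
Descriptions like the next one appear in \cite{BCS23,KL24}.

\begin{lem}\label{lem:pushout}
If $Q$ has at least one arrow, then $\cG^q_R(Q)$ is the homotopy pushout of
\[ \textstyle\bigsqcup_iV_i\longleftarrow\bigsqcup_hZ_h\longrightarrow\bigsqcup_aP_a. \]
Up to isomorphism, this diagram is independent of the orientation of $Q$.
\end{lem}

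\begin{proof}
Let $F_i=R\langle x_h^{\pm1}:s(h)=i\rangle$. Pushing out along $\bigsqcup Z_h\to\bigsqcup F_i$ only identifies objects, and it turns $\bigsqcup P_a$ into $L$. The element $\prod x_h$ belongs to a basis of the free group, so adjoining $z_i$ to $F_i$ gives a resolution of $V_i$. This proves the first claim. To reverse an arrow, replace $(a,a^*)$ by $(a^*,-x_a^{-1}a)$, as in \cite{CBS06}.
\end{proof}

\begin{lem}\label{lem:arrow}
We have $P_a=Z_a\oplus Z_{a^*}\oplus Z_aa\oplus Z_{a^*}a^*$, with $x_aa=ax_{a^*}^{-1}$ and $x_{a^*}a^*=a^*x_a^{-1}$. Moreover $\HH_*(P_a)=\HH_*(Z_a)\oplus Re_{t(a)}$. In this module, for all $m\in\ZZ$,
\[ x_{a^*}^{-m}-e_{t(a)}=x_a^m-e_{s(a)},\qquad x_{a^*}^{-m-1}dx_{a^*}=-x_a^{m-1}dx_a. \]
\end{lem}

\begin{proof}
$P_a$ is the localization of a path algebra at the central element $1+aa^*+a^*a$. This gives the first claim. It also shows that $\HH_*(P_a)$ is computed by the two-term complex
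\[ a^*Z_a\,da\oplus Z_aa\,da^*\longrightarrow Z_a\oplus Z_{a^*}. \]
Write $g=x_a$ and $g'=x_{a^*}^{-1}$. The chains $a^*f(g)\,da$ and $f(g)a\,da^*$ have the opposite boundaries $\pm\big((g'-1)f(g')-(g-1)f(g)\big)$. Their sum is $f(g)\,dg=f(g')\,dg'$. The kernel and cokernel are therefore as stated.
\end{proof}

Given an arm, let $A$ be the homotopy colimit of the part of the diagram formed by its arrows and its non-root vertices. It receives a map from $Z_h$, where $h$ is the half-edge of the arm at the root.

\begin{lem}\label{lem:arm}
For an arm of order $p$, the dg algebra $A$ is discrete and has an $R$-basis of paths that contains the trivial paths. The endomorphism algebra of the root is $Z_h/(f(x_h))$, where $f$ is monic of degree $p$ and $f(0)\in R^\times$. Finally, $\HH_*(A)$ is concentrated in degree zero and is free on the $p$ vertex idempotents.
\end{lem}

\begin{proof}
Number the vertices $0,\dots,p-1$ starting at the root, orient the arrows as $a_j\colon j-1\to j$, and put $a_p=0$. After multiplying $z_j$ by invertible elements, its differential becomes
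\[ a_j^*a_j+e_j-q_j^{-1}(e_j+a_{j+1}a_{j+1}^*),\qquad 1\leq j\leq p-1. \]
First omit the localization. Give $a_j$ and $a_j^*$ weight $p-j$, and $z_j$ weight $2(p-j)$. The leading terms $a_j^*a_j$ of the differentials cannot overlap in a path. So the associated graded complex is a sum over paths of tensor products of acyclic two-term complexes, one for each occurrence of a leading term. It follows that the dg algebra is discrete, with basis the paths
\[ a_{i+1}\cdots a_k\,a_k^*\cdots a_{j+1}^*,\qquad i,j\leq k. \]

Put $\xi_k=(q_1\cdots q_k)^{-1}$ and $\xi_0=1$. The relations give
\[ (x_h-\xi_k)\,a_1\cdots a_k=\xi_k\,a_1\cdots a_{k+1}a_{k+1}^*. \]
Hence $\prod_{k<n}(x_h-\xi_k)$ is a unit multiple of $a_1\cdots a_na_n^*\cdots a_1^*$. This identifies the endomorphisms of the root, with $f=\prod_{k<p}(x-\xi_k)$. The same computation starting at the other vertices shows that all elements to be inverted are already invertible. Each $P_a$ is a central, hence derived, localization. So restoring the localization does not change the homology.

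It remains to compute the Hochschild homology of the monomial algebra $\gr A$. Its dg resolution gives a three-term complex, which splits over cyclic words. The only non-trivial cyclic words that occur are $a_{i+1}\cdots a_ka_k^*\cdots a_{i+1}^*$. Such a word contributes one generator in degree zero, two in degree one (mark $a_{i+1}$ or $a_{i+1}^*$), and one in degree two (mark $a_{i+1}^*a_{i+1}$). The resulting complex $R\to R^2\to R$ has entries $\pm1$ and is exact. Now apply (F3).
\end{proof}

\section{Gluing algebras}\label{sec:gluing}

Let $S\subset A$ and $S\subset B$ be $R$-flat algebras with the same objects. Put $\bar A=A/S$ and $\bar B=B/S$. In this section we assume:
\begin{itemize}
\item[$(\star)$] every derived tensor product over $S$ in which the factors $\bar A$ and $\bar B$ alternate is concentrated in degree zero and is flat over $R$.
\end{itemize}
Put $M=\bar A\otimes_S\bar B$, and let $\sigma$ be the cyclic rotation of $H_0(S,M^{\otimes_Sn})$. Let $D$ be the homotopy pushout of $A\leftarrow S\to B$, and let $Y$ be the cone of $\CH(S)\to\CH(A)\oplus\CH(B)$.

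\begin{prop}\label{prop:gluing}
\leavevmode
\begin{itemize}
\item[(1)] $D$ is discrete. For the filtration by word length, $\gr D$ is the sum of $S$ and all alternating tensor products of $\bar A$ and $\bar B$.
\item[(2)] Suppose that $H_j(S,M^{\otimes n})=0$ for all $j,n\geq1$. Filter the cone of $Y\to\CH(D)$ by total length. The associated graded complex has homology only in the lengths $2n$ with $n\geq1$. There it is $\operatorname{coker}(1-\sigma)$ in degree zero and $\ker(1-\sigma)$ in degree one.
\item[(3)] In this situation, let $b=y_1y_1'\cdots y_ky_k'$ be an endomorphism with $y_i\in A$ and $y_i'\in B$, and let $n=km$. The terms of length $2n$ of the cycles $b^m$ and $b^{m-1}db$ are the classes of $b^m$ and $\pm\sum_{i=0}^{k-1}\sigma^i(b^m)$, respectively.
\end{itemize}
\end{prop}

\begin{proof}
(1) Replace $S$ by a semi-free dg algebra, and $A$ and $B$ by semi-free extensions of it. The strict pushout is then filtered by word length, and its graded pieces are the derived tensor products in $(\star)$.

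(2) Passing to the associated graded replaces $A$ and $B$ by the square-zero extensions $S\oplus\bar A$ and $S\oplus\bar B$. By (1), their homotopy pushout is $\gr D$. So we may assume that $A$ and $B$ are of this form. Everything is now bigraded by the numbers of letters from $\bar A$ and from $\bar B$. By (F1) we must compute the cone of
\begin{equation}\label{eq:MV}
\CH(S,D/S)\longrightarrow\CH(A,D/A)\oplus\CH(B,D/B).
\end{equation}
Let $D_B$ be the sum of the alternating products that begin and end with $\bar B$. Then $D/A=A\otimes^L_SD_B\otimes_S^LA$ by $(\star)$, and hence
\[ \CH(A,D/A)\simeq\CH(S,D_B)\oplus\CH(S,D_B\otimes_S\bar A). \]
The same holds with $A$ and $B$ exchanged. In odd length, \eqref{eq:MV} is therefore a quasi-isomorphism in each bidegree. In length $2n$, its source and target both have homology
\[ H_0\big(S,(\bar A\otimes\bar B)^{\otimes n}\big)\oplus H_0\big(S,(\bar B\otimes\bar A)^{\otimes n}\big). \]
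The map is $(y,y')\mapsto(y+\rho y',\,\rho y+y')$, where $\rho$ moves the first letter to the end. Since $\rho^2=\sigma$, its kernel and cokernel are those of $1-\sigma$.

(3) The claim for $b^m$ is clear. The Leibniz rule writes $b^{m-1}db$ as a sum of terms in $dy_i$ and terms in $dy_i'$. The boundary of the first group of terms is $\sum_{i<k}(\rho-1)\sigma^i(b^m)$. This is the image of $b^{m-1}db$ in the kernel of \eqref{eq:MV}.
\end{proof}

\section{Polygon algebras}\label{sec:polygon}

Let $i$ be a core vertex of a wild quiver, with half-edges $1,\dots,r$. If the half-edge $j$ begins an arm, let $p_j$ be its order and $f_j$ the polynomial of Lemma~\ref{lem:arm}. Otherwise put $p_j=\infty$ and $f_j=0$. Then $\sum(1-1/p_j)>2$, unless the type $(p_1,\dots,p_r)$ is $(\infty,\infty)$ or a permutation of $(2,2,\infty)$. We call these two types \emph{exceptional}.

By rescaling $x_r$ and $f_r$ we may assume that $q_i=1$. Put
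\[ E_j=R[x_j^{\pm1}]/(f_j),\qquad H=R\langle x_1^{\pm1},\dots,x_r^{\pm1}\rangle\big/\big(x_1\cdots x_r-1,\ f_1(x_1),\dots,f_r(x_r)\big). \]
Let $E$ be the disjoint union of the $E_j$ with $p_j<\infty$. Let $\bH$ be the homotopy pushout of $V_i\leftarrow\bigsqcup_{p_j<\infty}Z_j\to E$, so that $H_0(\bH)=H$.

Choose a convex polygon $C_0$ with $r$ sides in the hyperbolic plane $\mathbb H$, such that sides $j$ and $j+1$ (indices modulo $r$) meet at angle $\pi/p_j$ if $p_j<\infty$, and lie on ultraparallel lines if $p_j=\infty$. In the exceptional types $C_0$ is a strip or a half-strip. The reflections $s_j$ in the sides generate a Coxeter group $W$, with length function $\ell$ and Bruhat order $<$. Its even subgroup is the vertex group $\Gamma=\Gamma_i$, via $x_j=s_js_{j+1}$. Put $W_j=\langle s_j,s_{j+1}\rangle$.

The translates of $C_0$ are the \emph{chambers}. The chambers, their sides and their corners are the \emph{cells}, and all cells are closed. A non-trivial element of $\Gamma$ is either a rotation about a corner or a translation with infinite cyclic centralizer.

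\subsection{Bases}

We replace $H$ by an equivalent algebra $\cH$ with two objects $+$ and $-$. It is generated by isomorphisms $t_j$ from $+$ to $-$, whose inverses are also denoted $t_j$, subject to $f_j(t_jt_{j+1})=0$ at the object $+$. Fix a reduced expression for each $w\in W$. Let $T_w^\pm$, or simply $T_w$, be the corresponding word in the $t_j$ starting at $\pm$.

\begin{lem}\label{lem:straighten}
Every word in the $t_j$ is a linear combination of elements $T_{w'}$, with $w'$ the product of a subword. A reduced word for $w$ equals $\mu T_w$ plus a combination of $T_{w'}$ with $w'<w$. Here $\mu$ is a unit that depends only on the word and the constant terms $f_j(0)$.
\end{lem}

\begin{proof}
Multiply $f_j(t_jt_{j+1})=0$ by a suitable word. The relation then says that the two alternating words of length $p_j$ in $t_j,t_{j+1}$ agree, up to the unit $-f_j(0)^{\pm1}$ and shorter alternating words. By Tits' theorem, any word can be brought to a chosen reduced expression by braid moves and cancellations $t_jt_j=1$. A braid move does not change the set of products of subwords. Induct on the length.
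\end{proof}

The statements below are preserved by base change. So it is enough to prove them over the \emph{universal ring} $R^u$, the polynomial ring over $\ZZ$ in the coefficients of the $f_j$ with the $f_j(0)$ inverted. The \emph{group point} is the map $R^u\to\QQ$ given by $f_j=x^{p_j}-1$. We will use the following observation.
\begin{itemize}
\item[(S)] If a family spans a free $R^u$-module and becomes linearly independent at the group point, then it is a basis.
\end{itemize}
This holds because $R^u$ is a domain, and a minor that is non-zero at the group point is non-zero.

\begin{prop}\label{prop:basis}
The elements $T_w^\pm$ form an $R$-basis of $\cH$.
\end{prop}

\begin{proof}
They span by Lemma~\ref{lem:straighten}. At the group point, $\bH$ is a homotopy pushout of group algebras. By the Seifert--van Kampen theorem for chains on loop spaces, it is the algebra of chains on the loop space of a punctured sphere with the spaces $B(\ZZ/p_j)$ attached. This space is the homotopy quotient of $\mathbb H$ by $\Gamma$, hence a $K(\Gamma,1)$. So $\bH$ specializes to $\QQ\Gamma$.

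Let $\mathfrak m\subset R^u\otimes\QQ$ be the ideal of the group point, and put $R_n=(R^u\otimes\QQ)/\mathfrak m^n$. The $\mathfrak m$-adic filtration of $\bH\otimes R_n$ has associated graded complex quasi-isomorphic to $\gr R_n\otimes\QQ\Gamma$. Hence $\bH\otimes R_n$ is discrete, and the $T_w^\pm$ are independent over $R_n$. Since $R^u$ embeds in $\varprojlim R_n$, they are independent over $R^u$.
\end{proof}

In particular $E_j\subset H$. Let $\bar H_{jk}$ be the $E_j$-$E_k$-bimodule $H$ if $j\neq k$, and $H/E_j$ if $j=k$.

\begin{lem}\label{lem:bimodule}
Apart from the two cases below, $\bar H_{jk}$ is a free $E_j$-$E_k$-bimodule. It has a basis of words, one representing each double coset in $\langle x_j\rangle\backslash\Gamma/\langle x_k\rangle$, with the trivial double coset omitted if $j=k$.
\begin{itemize}
\item[(1)] In type $(\infty,\infty)$ we have $\bar H_{jj}=0$. For $j\neq k$ the bimodule $\bar H_{jk}$ is free of rank one on each side, and $x_j=x_k^{-1}$.
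\item[(2)] In type $(2,2,\infty)$, the bimodule $\bar H_{33}$ is free of rank one on each side, with generator $x_1$. In it $x_3x_1=\mu x_1x_3^{-1}$ for a unit $\mu$.
\end{itemize}
\end{lem}

\begin{proof}
Assign to $T_{w'}$ the length of the shortest element $w$ of $W_jw'W_k$. By Lemma~\ref{lem:straighten}, this defines a filtration of $\cH$ that is stable under $t_j,t_{j+1}$ on the left and $t_k,t_{k+1}$ on the right. The associated graded bimodule is a direct sum over the double cosets $W_jwW_k$. Every element of such a coset factors as $uwu'$ with lengths adding. So the corresponding summand is generated by $T_w^+$ and $T_w^-$.

The even part of $W_jwW_k$ consists of two double cosets of $\langle x_j\rangle$ and $\langle x_k\rangle$, unless $W_j\cap wW_kw^{-1}$ contains a reflection, when it consists of one. By Kilmoyer's theorem, in the latter case $sw=ws'$ for simple reflections $s\in W_j$ and $s'\in W_k$. Lemma~\ref{lem:straighten} then shows that $T_w^+$ alone generates the summand. So in either case we have one generator for each double coset in $\Gamma$.

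Outside (1) and (2), the group $\langle x_j\rangle\cap\gamma\langle x_k\rangle\gamma^{-1}$ is trivial unless $j=k$ and $\gamma\in\langle x_j\rangle$. Indeed, the two subgroups fix different corners, or one is finite and the other torsion-free, or they translate along different boundary lines of the convex core. Thus $\langle x_j\rangle\times\langle x_k\rangle$ acts freely on the double cosets in question. By (S), each summand is a free bimodule on its generators. Hence so is $\bar H_{jk}$.

Case (1) is clear. In case (2), $W=W_3\times\langle s_2\rangle$, so $H=E_3\oplus E_3x_1=E_3\oplus x_1E_3$. The quadratic relations for $x_1$ and $x_2^{-1}=x_3x_1$ give the stated relation modulo $E_3$.
\end{proof}

\begin{cor}\label{cor:discrete}
The dg algebra $\bH$ is discrete.
\end{cor}

\begin{proof}
Work over $R^u$, and apply (F1) to the bimodule $H\otimes_RH$. The algebras $V_i$ and $Z_j$ have bimodule resolutions of length one, and $H$ is free over each $E_j$ on each side. So $H\otimes^L_{\bH}H$ is represented by a complex of free $R^u$-modules in degrees $0,1,2$, compatibly with base change. By (F2) and the proof of Proposition~\ref{prop:basis}, a cycle of degree two vanishes over every $R_n$. It is therefore zero, and (F2) applies. Since $H$ is free over $R^u$, the result persists under base change.
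\end{proof}

\subsection{Counting walls}

For $\gamma\in\Gamma$ and a chamber $C$, let $\ell_\gamma(C)$ be the number of walls separating $C$ from $\gamma C$. For $\gamma\neq1$, let $\Min(\gamma)$ be the axis or the fixed corner of $\gamma$.

\begin{lem}\label{lem:walls}
Let $\gamma\neq1$.
\begin{itemize}
\item[(1)] The function $\ell_\gamma$ attains its minimum $\|\gamma\|$ on every chamber meeting $\Min(\gamma)$. If $\gamma$ is a translation, then $\|\gamma^m\|=m\|\gamma\|$ for $m\geq1$.
\item[(2)] At each corner $v$ there is a chamber that can be reached from every chamber at $v$ by a gallery around $v$ along which $\ell_\gamma$ does not increase.
\item[(3)] For $n\geq\|\gamma\|$, the union $\mathbb H_{\gamma,n}$ of the chambers with $\ell_\gamma\leq n$ is contractible.
\end{itemize}
\end{lem}

\begin{proof}
For a point $x$ not fixed by $\gamma$, let $\xi(x)$ be the sum of the unit vectors at $x$ pointing to $\gamma x$ and to $\gamma^{-1}x$. This is minus the gradient of $\dist(x,\gamma x)$. It vanishes on the axis, and elsewhere it is non-zero and points along the shortest path to $\Min(\gamma)$. We claim:
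\begin{itemize}
\item[$(*)$] Suppose $C$ and $C'$ share a side $c$, and $\ell_\gamma(C)<\ell_\gamma(C')$. Then $c$ does not meet $\Min(\gamma)$, and at every point of $c$ the vector $\xi$ points strictly into the half-plane containing $C$.
\end{itemize}
Let $\omega$ be the wall containing $c$. Only $\omega$ and $\gamma\omega$ can contribute differently to $\ell_\gamma(C)$ and $\ell_\gamma(C')$. If $\gamma\omega=\omega$, the two numbers are equal. So $\gamma\omega\neq\omega$. The wall $\omega$ then contributes $+1$ to $\ell_\gamma(C')-\ell_\gamma(C)$ if $\gamma c$ lies on the same side of $\omega$ as $C$, and $-1$ otherwise. The wall $\gamma\omega$ contributes in the same way, according to the position of $\gamma^{-1}c$. Hence both $\gamma c$ and $\gamma^{-1}c$ lie in the closed half-plane containing $C$.

Let $x\in c$. If $\gamma x=x$, then $\gamma c$ and $\gamma^{-1}c$ are mirror images in $\omega$, which is impossible. Suppose next that $\gamma x$ and $\gamma^{-1}x$ both lie on $\omega$. Then either they coincide, and $\gamma$ is a half-turn about a point of $\omega$, or $x$ is their midpoint. In both cases $\gamma\omega=\omega$, a contradiction. So at least one of them lies in the open half-plane. This proves $(*)$.

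By $(*)$, the function $\ell_\gamma$ is constant on the chambers meeting $\Min(\gamma)$. It also does not increase along the shortest path from a generic point to $\Min(\gamma)$. So that constant is the minimum. By taking closures, $\mathbb H_{\gamma,n}$ contains the shortest path from any of its points to $\Min(\gamma)$. Hence it deformation retracts onto $\Min(\gamma)$, which proves (3). For a translation, $\|\gamma\|$ is the number of walls crossing a generic period of the axis. This completes (1).

For (2), we may assume that $v\notin\Min(\gamma)$. Choose a chamber at $v$ containing the direction $\xi(v)$. A minimal gallery to this chamber never leaves a half-plane into which $\xi(v)$ points strictly. Apply $(*)$ at $x=v$.
\end{proof}

\section{Hochschild homology}\label{sec:HH}

\subsection{One core vertex}

We keep the notation of Section~\ref{sec:polygon}. Let $\mathcal K$ be the poset of $\Gamma$-orbits of cells. It has two chambers $\pm$, has $r$ sides, and has one corner for each finite $p_j$. Its order complex $\Sigma$ is homotopy equivalent to a sphere with one puncture for each infinite $p_j$.

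Define $R$-modules $U_c$ for $c\in\mathcal K$ as follows. For the chambers, put $U_\pm=\cH(\pm,\pm)$. For side $j$, let $\cH_c$ be the subalgebra generated by $t_j$, and put $U_c=H_0(\cH_c,\cH)$. For corner $j$, let $\cH_c$ be generated by $t_j$ and $t_{j+1}$, and put $U_c=H_0(\cH_c,\cH/\cH_c)$. For $c<c'$ there is a natural map $U_{c'}\to U_c$. So we obtain a complex $N$ with
\[ N_k=\bigoplus_{c_0<\dots<c_k}U_{c_k}. \]

\begin{lem}\label{lem:N}
$N$ is quasi-isomorphic to the cone of $\CH(E)\to\CH(H)$.
\end{lem}

\begin{proof}
Use Corollary~\ref{cor:discrete} and (F1). The algebra $V_i$ is equivalent to the linearized fundamental groupoid of the graph with vertices $\pm$ and edges $t_j$. The flags without a corner form the subdivision of this graph, so they compute $\CH(V_i,H)$. In the same way, the link of corner $j$ computes $\CH(Z_j,H)$. Finally, the cone of $\CH(E_j)\to\CH(E_j,H)$ is $\CH(E_j,H/E_j)$. By Lemma~\ref{lem:bimodule}, this is the module $U_c$ of corner $j$, placed in degree zero.
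\end{proof}

We record explicit cycles. Let $b=t_{j_1}\cdots t_{j_k}$ be a closed word, passing through the chambers $\epsilon_0,\dots,\epsilon_k=\epsilon_0$ and the sides $c_1,\dots,c_k$ of $\mathcal K$. For $m\geq0$, let $y_l=(t_{j_1}\cdots t_{j_l})^{-1}b^m\,t_{j_1}\cdots t_{j_l}$. By the Leibniz rule, $b^{m-1}db$ is represented, up to a global sign, by the cycle
\begin{equation}\label{eq:cycle}
\sum_{l=1}^k\big(y_{l-1}[c_l<\epsilon_{l-1}]-y_l[c_l<\epsilon_l]\big)\in N_1.
\end{equation}

For a chamber $C=uC_0$ and $\gamma\in\Gamma$, let $T(C,\gamma)$ be the element $T_w$ with $w=u^{-1}\gamma u$, based at the sign of $u$. These elements form a basis of $U_+\oplus U_-$, indexed by the $\Gamma$-orbits of pairs $(C,\gamma)$. Define the \emph{level} of $(C,\gamma)$ to be
\[ (\ell_\gamma(C),\tau(\gamma))=(\ell(w),\tau(w)), \]
where $\tau$ is the hyperbolic translation length. We order levels lexicographically. There are finitely many levels below any given one. The second coordinate is needed for geodesics that run along a wall.

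\begin{lem}\label{lem:side}
Let $C$ and $C'$ share a side $c$, with $\ell_\gamma(C)\leq\ell_\gamma(C')$. Then, in $U_c$,
\[ T(C',\gamma)=\mu\,T(C,\gamma)+\big(\text{terms of lower level than }(C',\gamma)\big). \]
The unit $\mu$ depends on the $f_j$ only through their constant terms.
\end{lem}

\begin{proof}
Let $s$ and $t$ be the generators attached to $c$. The two pairs correspond to $w$ and $sws$. We use Lemma~\ref{lem:straighten} in three cases.

If $\ell(sws)=\ell(w)+2$, then $tT_wt$ is a reduced word for $sws$, and it has the same image as $T_w$.

If $\ell(sws)=\ell(w)$ and one of $sw,ws$ is shorter than $w$, call that element $u$. Then $tT_u$ and $T_ut$ are reduced words for $w$ and $sws$, in some order, and they have the same image.

In the remaining case, the exchange condition gives $sw=ws>w$. We may assume $w\neq1$. Then $w$ is a translation along the wall of $s$. Comparing the reduced words $T_wt$ and $tT_w$, and multiplying by $t$, we get
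\[ tT_wt=\mu^{-1}T_w+\sum\lambda_{w'}T_{w'},\qquad w'<sw,\quad w'\neq w. \]
Here $\ell(w')\leq\ell(w)$, so it suffices to prove that $\tau(w')<\tau(w)$.

Let $x$ be an interior point of the side of $C_0$ fixed by $s$. If $u<\rho u$ for a reflection $\rho$, then $C_0$ and $uC_0$ lie on the same side of the wall of $\rho$. Hence $\dist(x,ux)\leq\dist(x,\rho ux)$. Equality holds only if $x$ or $ux$ lies on that wall, that is, only if $\rho u\in\{su,us\}$. Apply this along a Bruhat chain from $w'$ to $sw$. Since $w'\notin\langle s\rangle w\langle s\rangle=\{w,sw\}$, some inequality is strict. Therefore
\[ \tau(w')\leq\dist(x,w'x)<\dist(x,swx)=\tau(w).\qedhere \]
\end{proof}

Now consider the pairs $(c,\gamma)$, with $c$ a cell of $\mathbb H$, omitting those in which $c$ is a corner fixed by $\gamma$. For each pair choose, $\Gamma$-equivariantly, a chamber $C\supset c$ that minimizes $\ell_\gamma$. At a corner, choose it as in Lemma~\ref{lem:walls}(2). Let $T(c,\gamma)$ be the image of $T(C,\gamma)$ in $U_c$, and give it the level of $(C,\gamma)$.

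Let $H^\circ$ and $N^\circ$ be defined like $H$ and $N$, with each non-zero $f_j$ replaced by $x^{p_j}+f_j(0)$.

\begin{lem}\label{lem:filtered}
The elements $T(c,\gamma)$, one for each $\Gamma$-orbit, form a basis of $\bigoplus_{c\in\mathcal K}U_c$. The levels define a filtration of the complex $N$, and $\gr N\cong\gr N^\circ$ compatibly with these bases.
\end{lem}

\begin{proof}
Let $C'\supset c$ be any chamber. If $c$ is a corner fixed by $\gamma$, then $T(C',\gamma)\in\cH_c$ maps to zero in $U_c$. Otherwise, $C'$ is joined to the chosen chamber by a gallery around $c$ along which $\ell_\gamma$ does not increase. Apply Lemma~\ref{lem:side} along this gallery, and induct on the level. This writes the image of $T(C',\gamma)$ in $U_c$ as a combination of the proposed basis elements, of level at most that of $(C',\gamma)$. A term of equal level occurs only if $(c,\gamma)$ and $(C',\gamma)$ have the same level. That term is then $\mu T(c,\gamma)$, with the same unit $\mu$ for $H$ and for $H^\circ$.

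In particular the $T(c,\gamma)$ span. Each $U_c$ is free over $R^u$, by Proposition~\ref{prop:basis} and Lemma~\ref{lem:bimodule}. At the group point, the $T(c,\gamma)$ are distinct orbits in the coinvariants of a permutation module. So they form a basis by (S). The remaining claims follow from the first paragraph.
\end{proof}

For each primitive conjugacy class of translations $\gamma$ in $\Gamma$, choose a chamber $C$ with $\ell_\gamma(C)=\|\gamma\|$, and put $b_\gamma=T(C,\gamma)$. By Lemma~\ref{lem:walls}(1), every rotation of the word $b_\gamma^m$ is reduced, of length $\|\gamma^m\|$. In particular we may take $C$ of sign $+$, so that $b_\gamma$ is a word in the $x_j^{\pm1}$. If $p_j=\infty$ and the type is not exceptional, we represent the classes of $x_j$ and $x_j^{-1}$ by these words themselves. They have length two, so this is allowed.

\begin{prop}\label{prop:N}
$H_*(N)$ is the direct sum of $H_*(\Sigma,\mathrm{corners};R)$ and the free module on the classes $b_\gamma^m$ and $b_\gamma^{m-1}db_\gamma$. Here $\gamma$ runs over the primitive classes of translations in $\Gamma$, and $m\geq1$.
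\end{prop}

\begin{proof}
We compute the homology of $\gr N\cong\gr N^\circ$. In $H^\circ$ every word is a unit multiple of the corresponding $T_w$. So $N^\circ$ splits over the conjugacy classes of $\Gamma$.

Fix $\delta\in\Gamma$, with centralizer $\Gamma^\delta$. Conjugation along galleries identifies the lines $R\,T(C,\delta)$ with one another, and it does so consistently because a closed gallery is a scalar. These lines thus form a $\Gamma^\delta$-equivariant local system of rank one on the order complex of the cells of $\mathbb H$. Take the chains with these coefficients, modulo the corners fixed by $\delta$. This is a complex of free $R\Gamma^\delta$-modules, and its coinvariants are the summand of $N^\circ$ attached to $\delta$. The part of level at most $(n,\tau(\delta))$ comes from the cells contained in $\mathbb H_{\delta,n}$. By the nerve theorem, their order complex is homotopy equivalent to $\mathbb H_{\delta,n}$.

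For $\delta=1$, the summand is the subcomplex of level $(0,0)$. It is the chain complex of $\Sigma$ relative to the corners.

For a rotation $\delta\neq1$, each non-empty $\mathbb H_{\delta,n}$ is contractible and contains the fixed corner. So every step of the filtration is acyclic.

Finally let $\delta=\gamma^m$ be a translation, with $\Gamma^\delta=\langle\gamma\rangle$. By Lemma~\ref{lem:walls}(3), the graded pieces with $n>\|\delta\|$ are acyclic. The piece with $n=\|\delta\|$ computes the homology of a circle with coefficients in a local system of rank one. The cycle \eqref{eq:cycle} for $b=b_\gamma$ has this level. Its leading term follows a gallery from $C$ to $\gamma C$, so it runs once around the circle, with unit coefficients. Hence the local system is trivial, and the leading terms of $b_\gamma^m$ and $b_\gamma^{m-1}db_\gamma$ generate $H_0\cong R$ and $H_1\cong R$.

Every basis element of $H_*(\gr N)$ has now been lifted to a cycle. Apply (F3).
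\end{proof}

Let $\Lambda_i$ be the homotopy colimit of the part of the diagram in Lemma~\ref{lem:pushout} formed by $V_i$ and the arms at $i$. We give it one object for each half-edge at $i$ and one for each non-root vertex of an arm.

\begin{cor}\label{cor:vertex}
$\Lambda_i$ is discrete and contains $H$ as a full subcategory. The module $\HH_*(\Lambda_i)$ is the direct sum of $H_*(\Sigma;R)$ and the free module on the idempotents of the non-root arm vertices and the classes $b_\gamma^m$, $b_\gamma^{m-1}db_\gamma$ of Proposition~\ref{prop:N}. Here $H_0(\Sigma;R)=Re_i$. The module $H_1(\Sigma;R)$ is generated by the classes $x_j^{-1}dx_j$ with $p_j=\infty$, subject only to their sum being zero.
\end{cor}

\begin{proof}
Let $A=\bigsqcup A_j$ be the union of the arm algebras. By Lemma~\ref{lem:arm} and Corollary~\ref{cor:discrete}, $\Lambda_i$ is the homotopy pushout of $A\leftarrow E\to H$. Give $H$ one object for each half-edge. Add isolated objects with endomorphisms $R$ so that all three algebras have the same objects, and let $S$ be the resulting enlargement of $E$.

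By Lemma~\ref{lem:bimodule}, $\bar H$ is a projective $S$-bimodule. The bimodule $\bar A$ is free over $R$, and it vanishes between any two half-edge objects. So $\bar H\otimes\bar A\otimes\bar H=0$, and $(\star)$ holds. Moreover, $M=\bar A\otimes_S\bar H$ has no component from an object to itself, and $M^{\otimes2}=0$. Proposition~\ref{prop:gluing} now gives the first claim. It also identifies the cone of $\CH(A)\to\CH(\Lambda_i)$ with the cone of $\CH(E)\to\CH(H)$, that is, with $N$.

Placing identity morphisms on all simplices maps the chains of $\Sigma$ to $\CH(H)$. This map sends corner $j$ to the unit of $E_j$, and it induces the inclusion of the level $(0,0)$ subcomplex of $N$. By Lemma~\ref{lem:arm}, these units and the non-root idempotents form a basis of $\HH_*(A)$. The description of $\HH_*(\Lambda_i)$ follows from Proposition~\ref{prop:N} and the five lemma. Finally, \eqref{eq:cycle} with $m=0$ identifies the loop around puncture $j$ with $x_j^{-1}dx_j$.
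\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If the core has no arrows, then $\Sigma$ is a sphere, and Corollary~\ref{cor:vertex} gives everything except (4). So in Steps 1--3 we assume that the core has an arrow. Let $P$ be the union of the $P_a$ over the core arrows, and $Z$ the union of the $Z_h$ over their half-edges.

\bigskip
\noindent\underline{Step 1}: The dg algebra is discrete.

By Lemma~\ref{lem:pushout}, $\cG^q_R(Q)$ is the homotopy pushout of $\bigsqcup\Lambda_i\leftarrow Z\to P$. Add the missing objects to $Z$ and $P$ as isolated objects. We claim that both quotient bimodules are flat over $Z$ on each side. For $P$ this is Lemma~\ref{lem:arrow}. For $\Lambda_i$, the components between half-edge objects are given by Lemma~\ref{lem:bimodule}. The component from a core half-edge $h$ to a vertex $k$ of arm $j$ is $\bar H_{hj}\otimes_{E_j}A_j(0,k)$, which is free over $Z_h$. The opposite components are similar, and the remaining ones are free over $R$.

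So $(\star)$ holds, and $\cG^q_R(Q)\simeq\Lambda$ by Proposition~\ref{prop:gluing}(1). Let $Y$ and $M$ be as in Section~\ref{sec:gluing}.

\bigskip
\noindent\underline{Step 2}: Geodesics contained in a vertex piece.

The homology of $Y$ is determined by the kernel and cokernel of
\[ \Phi\colon\HH_*(Z)\longrightarrow\bigoplus_i\HH_*(\Lambda_i)\oplus\HH_*(P). \]
The isolated objects cancel, so we omit them. Call the idempotents and the classes $\eta_h=x_h^{-1}dx_h$ \emph{constant}. The map $\Phi$ preserves their span. Modulo constants, $\HH_*(Z_h)$ has the basis $x_h^m$, $x_h^{m-1}dx_h$ with $m\neq0$.

First work modulo constants. Divide the core arrows into maximal chains whose interior vertices have valence two in $Q$. As $Q$ is not a cycle, each chain has two end half-edges $h$ and $h'$. Along a chain, each copy of $\HH_*(Z_h)$ maps isomorphically to the term of its arrow, by Lemma~\ref{lem:arrow}, and also to the term of its vertex if that vertex is interior. Cancel these isomorphisms. One copy remains, and it identifies $x_h^m$ with a unit multiple of $x_{h'}^{-m}$, and likewise in degree one.

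As $Q$ is not of type $\tilde D$, at least one end of each chain, say $h$, lies at a non-exceptional vertex. There the elements $x_h^m$, for the various core half-edges $h$ and $m\neq0$, are pairwise non-conjugate. So $x_h^m$ and $\pm x_h^{m-1}dx_h$ are distinct members of the basis in Corollary~\ref{cor:vertex}, and each occurs in only one identification. Hence $\Phi$ is split injective modulo constants. A basis of its cokernel is obtained from the bases at the vertices of valence at least three by deleting these members.

By the conjugacy theorem for graphs of groups, the same identifications describe the conjugacy classes of infinite order in $\Gamma_Q$ that meet a vertex group. Primitive classes remain primitive, because each $x_h$ is primitive in its vertex group. We have thus obtained the classes $b_\gamma^m$ and $b_\gamma^{m-1}db_\gamma$ for all $\gamma\in\cP_Q$ that meet a vertex group.

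Now consider the constants. In degree zero, $\Phi$ is injective, and its cokernel is free on the vertices of $Q$. In degree one, $\eta_{a^*}=-\eta_a$ in $\HH_1(P_a)$. By Corollary~\ref{cor:vertex}, the sum $\sum\lambda_h\eta_h$ lies in the kernel exactly when $\lambda_h$ is constant at each vertex and $\lambda_a=\lambda_{a^*}$ for each arrow. The core is connected, so the kernel is $R$. Therefore $H_2(Y)\cong R$, and there is no higher homology. The cokernel is generated by the $\eta_a$, with the relations
\[ \sum_{s(a)=i}\eta_a=\sum_{t(a)=i}\eta_a. \]
This is $H^1(Q;R)$, which is free on the arrows outside a spanning tree.

\bigskip
\noindent\underline{Step 3}: Geodesics crossing the core arrows.

By Lemmas~\ref{lem:arrow} and \ref{lem:bimodule}, between core half-edges the two quotient bimodules are direct sums of pieces of two kinds. A \emph{free} piece is a free $Z_h$-$Z_{h'}$-bimodule on one word. An \emph{invertible} piece is free of rank one on each side on a word $y$, with $x_hy=\mu yx_{h'}^{-1}$ for a unit $\mu$. The invertible pieces correspond to crossing an arrow, passing through a vertex of valence two, or turning back at a vertex of type $(2,2,\infty)$.

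A closed sequence consisting only of invertible pieces would force $Q$ to have type $\tilde A$ or $\tilde D$. So every closed sequence contains a free piece, and its tensor product is then a free bimodule. Hence $H_j(Z,M^{\otimes n})=0$ for $j,n\geq1$.

The same description gives a basis of $H_0(Z,M^{\otimes n})$. Up to units, it is indexed by the cyclically reduced words $y_1h_1\cdots y_nh_n$ in the groupoid \eqref{eq:groupoid}, modulo sliding powers of the $x_h$ across the letters $h_l$ and around the end. Here the $h_l$ are core arrows of $\overline Q$ and the $y_l$ lie in vertex groups. Cyclically reduced means that $y_l\notin\langle x_{h_l}\rangle$ whenever $h_l=h_{l-1}^*$, with indices modulo $n$. To read $y_l$ in $\Lambda$, write it as a chosen generator from Lemma~\ref{lem:bimodule}, multiplied on both sides by powers of the adjacent $x_h$. The operator $\sigma$ rotates these words, up to units.

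By the conjugacy theorem, the orbits of the rotation, for all $n\geq1$, correspond to the conjugacy classes of $\Gamma_Q$ that meet no vertex group. For a primitive such class $\gamma$, let $b_\gamma$ be a cyclically reduced word as above, with $k$ arrows. The centralizer of $\gamma^m$ is $\langle\gamma\rangle$. So the orbit of $\gamma^m$ consists of exactly $k$ basis elements, which we may take to be
\[ b_\gamma^m,\ \sigma(b_\gamma^m),\ \dots,\ \sigma^{k-1}(b_\gamma^m). \]
Moreover $\sigma^k(b_\gamma^m)=b_\gamma^m$ holds exactly, with no unit. On the span of this orbit, the cokernel of $1-\sigma$ is therefore free on $b_\gamma^m$, and the kernel is free on $\sum_{l<k}\sigma^l(b_\gamma^m)$.

By Proposition~\ref{prop:gluing} and (F3), the classes $b_\gamma^m$ and $b_\gamma^{m-1}db_\gamma$ form a basis of the homology of the cone of $Y\to\CH(\Lambda)$. They come from $\HH_*(\Lambda)$, so the long exact sequence splits. Together with Step 2, this proves (1)--(3).

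\bigskip
\noindent\underline{Step 4}: Connes' operator.

Each basis element in degrees $0$ and $1$ is the image of a class for $R[x]$ or $R[x^{\pm1}]$ under a functor to $\Lambda$. For these two algebras $\sB$ is the de Rham differential, and $\HH_2=0$. On $\HH_2(\Lambda)$ the operator vanishes because $\HH_3(\Lambda)=0$. This proves (4). \qed

\begin{rem}\label{rem:genus}
The higher genus algebras of \cite{BK16,EL19} are obtained by adding a loop $a$ for each handle and inverting it, which turns $x_ax_{a^*}$ into a commutator. Suppose that the enlarged quiver is wild. Inverting $a$ replaces $P_a$ by an algebra equivalent to $Z_a$. Steps 1 and 3 are unchanged, with $a^{-1}$ in place of $a^*$. In Step 2 the two idempotents of $P_a$ become equal in $\HH_0$, so $\Phi$ acquires one kernel element in degree zero. Thus Theorem~\ref{thm:main} holds for these algebras as well, with one extra basis element $a^{-1}da$ of $\HH_1$ for each handle.
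\end{rem}

\section{Applications}\label{sec:applications}

\subsection{Absence of torsion}

\begin{proof}[Proof of Corollary~\ref{cor:torsion}]
We may assume that $Q$ is connected. The Dynkin case is \cite[Section 4]{K21}, and the wild case is Theorem~\ref{thm:main}. Let $Q$ be extended Dynkin, let $e$ be the idempotent of an extending vertex, and put $\Lambda=\Lambda^1_\ZZ(Q)$.

We use two facts that hold over every field $k$. First, $\cG^1_k(Q)$ is discrete. Second, $e\Lambda_ke$ is a commutative domain over which $\Lambda_ke$ is finitely generated. They are proved in \cite{KS23} in type $\tilde A$, and in \cite[Corollaries 1.2 and 1.4]{L26} in types $\tilde D$ and $\tilde E$. The first fact, for the fields $\mathbb F_p$, shows that $\Lambda$ is torsion-free.

The quotient $\Lambda/\Lambda e\Lambda$ is the algebra of a Dynkin quiver, or zero. So its $\HH_0$ is free on its vertex idempotents. Every element of $\Lambda e\Lambda$ is congruent modulo commutators to an element of $e\Lambda e$. Hence the map
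\[ e\Lambda e\oplus\bigoplus_{e_i\neq e}\ZZ e_i\longrightarrow\HH_0(\Lambda) \]
is surjective, and its kernel lies in $e\Lambda e$. Let $K$ be the fraction field of $e\Lambda_\QQ e$. The trace of $z\in e\Lambda e$ on the finite-dimensional $K$-vector space $\Lambda_\QQ e\otimes_{e\Lambda_\QQ e}K$ is $z$ itself. So the kernel is zero, and $\HH_0(\Lambda)$ is torsion-free.
\end{proof}

\subsection{Cyclic homology}

\begin{cor}\label{cor:cyclic}
Let $Q$ be wild and $\Lambda=\Lambda^q_R(Q)$. For every $j\geq1$,
\[
\HC_{2j-1}(\Lambda)\cong R^{b_1(Q)}\oplus\bigoplus_{\gamma\in\cP_Q,\ m\geq1}R/mR,\qquad
\HC_{2j}(\Lambda)\cong R^{|Q_0|+1}\oplus\bigoplus_{\gamma\in\cP_Q,\ m\geq1}\operatorname{Ann}_R(m).
\]
\end{cor}

\begin{proof}
The classes $e_i$ and $x_a^{-1}dx_a$ lift to negative cyclic homology by the Chern character. A generator of $\HH_2(\Lambda)$ also lifts, because the higher Hochschild homology vanishes. For each $\gamma$, the functor $R[x]\to\Lambda$ with $x\mapsto b_\gamma$ gives a map from the positive weight part of the mixed complex of $R[x]$. In weight $m$, this part is a copy of $R$ in each of the degrees $0$ and $1$, with $\sB=m$. By Theorem~\ref{thm:main}, these maps together form an isomorphism in the derived category of mixed complexes. The formulas follow.
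\end{proof}

\begin{rem}
Over a field $k$, the algebra $\Pi_k(Q)$ of a non-Dynkin quiver is a Calabi--Yau completion. Its Calabi--Yau class is therefore a non-zero element in the image of $\sB\colon\HH_1\to\HH_2$ \cite{Ke18}. By Theorem~\ref{thm:main}(4), for wild $Q$ it is not derived equivalent to any $\Lambda^q_k(Q)$. Passing to a residue field gives $\Lambda^q_R(Q)\not\cong\Pi_R(Q)$ for every $R\neq0$, as expected in \cite{K21,EL19}.
\end{rem}

\subsection{Multiplicative Ginzburg DG algebras}

Let $k$ be a field. We give the plumbing $X_Q$ the grading used in \cite{EL19}.

\begin{proof}[Proof of Corollary~\ref{cor:SH}]
The cocores generate the wrapped Fukaya category of $X_Q$ \cite{CDGG}. Their endomorphism algebra is quasi-isomorphic to $\cG^1_k(Q)$, by \cite[Theorem 1 and Remark 2]{EL19}; see also \cite{KL24}. For a Weinstein $4$-manifold, the open-closed map from $\HH_{2-j}$ of the wrapped Fukaya category to $\SH^j$ is an isomorphism \cite{G12,CDGG}. It carries $\sB$ to the Batalin--Vilkovisky operator \cite{G23}.

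Since $X_Q$ is homotopy equivalent to a wedge of $b_1(Q)$ circles and $|Q_0|$ two-spheres, the description follows from Theorem~\ref{thm:main}. A dilation \cite{SS12} or a quasi-dilation would give a class in $\SH^1$ whose image in $\SH^0$ is invertible. But the operator vanishes on $\SH^1$.
\end{proof}

We finish with the wild counterpart of Kaplan's description of the deformations in Dynkin type \cite[Section 6.1]{K21}.

\begin{cor}
Let $Q$ be wild and $\Lambda=\Lambda^q_k(Q)$. The center of $\Lambda$ is $k$. The space $\HH^2(\Lambda)$ of first-order deformations has a basis indexed by the vertices of $Q$ and the oriented closed geodesics of $O_Q$. All of these deformations are unobstructed.
\end{cor}

\begin{proof}
The bimodule complex of Crawley-Boevey and Shaw represents $\Lambda\otimes^L_{\cG}\Lambda$, where $\cG=\cG^q_k(Q)$. By Theorem~\ref{thm:main} it is a resolution of $\Lambda$. It is self-dual by \cite[Section 3]{KS23}, so $\Lambda$ is $2$-Calabi--Yau. Van den Bergh duality \cite{VdB98} gives $\HH^j(\Lambda)\cong\HH_{2-j}(\Lambda)$. In particular $\HH^3(\Lambda)=0$, and the remaining claims follow from Theorem~\ref{thm:main}.
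\end{proof}

\end{document}
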